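\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Exact regularity of blowup surfaces for NLW]{Blowup surfaces for the nonlinear wave equation are exactly $1+2/p$ derivatives smoother than the solution}
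\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the space-like hypersurfaces on which solutions of
$$
u_{tt}-\Delta u-\tfrac{2(p+2)}{p^2}|u|^pu=0,\qquad p>0,
$$
can blow up with the ODE profile: for $H^r$ solutions, they are precisely those of class $H^{r+1+2/p}$. We prove this in every dimension $d$ for $r>d/2$, and for $r=1$ whenever $p$ is energy-subcritical. In one dimension it also holds throughout the H\"older--Zygmund scale.

As a corollary, the blowup curve of every finite-energy solution in one dimension is $H^{2+2/p}$ at non-characteristic points, and this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study the focusing wave equation
\begin{equation}\label{nlw}
u_{tt}-\Delta u=f(u):=\tfrac{2(p+2)}{p^2}|u|^pu,\qquad (t,x)\in\R\times\R^d,
\end{equation}
with $p>0$, and we write $a:=2/p$ throughout. With this normalization,
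\begin{equation}\label{model}
\kappa_e(t,x):=(1-|e|^2)^{1/p}(e\cdot x-t)^{-a}
\end{equation}
is a solution for each $e\in\R^d$ with $|e|<1$. It blows up on the plane $t=e\cdot x$.

In general, we call a $1$-Lipschitz graph $\{t=\sigma(x)\}$ the \emph{blowup surface} of $u$ if $u$ is defined just below it and cannot be continued, as a solution of the same class, up to a higher $1$-Lipschitz graph. A point $x_0$ is \emph{non-characteristic} if $\sigma(x)\ge\sigma(x_0)-\delta|x-x_0|$ near $x_0$ for some $\delta<1$. A $C^1$ graph is \emph{space-like} if $|\nabla\sigma|<1$ at every point.

The question of which surfaces occur has been approached from two sides. On the side of necessary conditions, Caffarelli and Friedman \cite{CF} proved $C^1$ regularity under assumptions on the data. For arbitrary finite-energy solutions in one dimension, Merle and Zaag \cite{MZ07,MZ08} showed that the non-characteristic set is open and that $\sigma$ is $C^1$ there; Nouaili \cite{Nouaili} raised this to $C^{1,\mu}$ for some $\mu>0$. For $d\geq2$ and $p<4/(d-1)$, it is shown in \cite{MZ15} that $\sigma$ is $C^1$ on the set $\mathcal R_0$ of non-characteristic points whose blowup profile is $\pm\kappa_e$.

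On the side of constructions, Kichenassamy and Littman \cite{KL} treated analytic surfaces, and Kichenassamy \cite[Theorem~10.14]{Kich} treated $H^k$ surfaces with $k>\frac d2+7$ for the cubic equation. For $d=1$, Killip and Vi\c san \cite{KV} showed that every uniformly space-like $C^k$ curve carries a $C^{\lfloor k-3-4/p\rfloor}$ solution obeying
\begin{equation}\label{blowup}
\lim_{t\nearrow\sigma(x)}\bigl(\sigma(x)-t\bigr)^{2/p}u(t,x)=\bigl(1-|\nabla\sigma(x)|^2\bigr)^{1/p},
\end{equation}
provided $k=\infty$, or $k>3+4/p$ and $4/p$ is not an integer. Cazenave, Martel, and Zhao \cite{CMZ} realized $C^{2\lfloor4/p\rfloor+7}$ surfaces locally by finite-energy solutions when $d\le4$ and $(d-2)p\le4$.

Most recently, Kadar and Li \cite{KadarLi} treated both sides for all $d$ and $p$ at high regularity. Their construction takes $H^k$ surfaces with $k\ge30(1+a)+\frac{d+11}2$. Their stability theorem takes $H^{k+2}\times H^{k+1}$ data, with $k\geq 202(1+a)+\frac d2+2$, to an $H^{k-202(1+a)}$ surface.

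We give a condition that is both necessary and sufficient. Let $B^r$ stand for the Sobolev space $H^r$ or the H\"older--Zygmund space $C^r_*$ (which is $C^r$ for non-integer $r$), in one of the following cases:
\begin{itemize}
\item[(H)] $B^r=C_*^r$, \ $d=1$, \ $r>0$;
\item[(S)] $B^r=H^r$, \ $d\ge1$, \ $r>d/2$;
\item[(E)] $B^r=H^r$, \ $d\ge2$, \ $r=1$, \ $(d-2)p<4$.
\end{itemize}
A \emph{$B^r$ solution} is a distributional solution that belongs to $B^r_{\loc}$ as a function of $(t,x)$. We require it to be locally bounded in cases (H) and (S). In case (E) we require it to lie in the usual uniqueness class $L^{2(d+1)/(d-2)}_{\loc}$, or in all $L^n_{\loc}$, $n<\infty$, if $d=2$.

\begin{definition}[ODE blowup]
We say that $u$ has \emph{ODE blowup} at $(t_0,x_0)$ if there are $c_0>1$ and $|e|<1/c_0$ such that
$$
u_\lambda(t,x):=\lambda^au(t_0+\lambda t,x_0+\lambda x)\longrightarrow\kappa_e(t,x)\quad\text{as }\lambda\searrow0
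$$
on $\{|x|\le -c_0t,\ 1\le -t\le2\}$. The convergence is in $H^1$ in case (E) and uniform otherwise.
\end{definition}

A solution cannot be continued across such a point, since that would force $u_\lambda\to0$.

\begin{theorem}[Characterization of space-like blowup surfaces]\label{T:main}
Assume {\rm(H)}, {\rm(S)}, or {\rm(E)}. Let $\Sigma=\{t=\sigma(x)\}$ be a space-like $C^1$ graph over an open set $O\subseteq\R^d$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sigma\in B^{r+1+2/p}_{\loc}(O)$.
\item[(b)] There are a space-like $\sigma_0<\sigma$ and a $B^r$ solution of \eqref{nlw} on the region $\{\sigma_0(x)\le t<\sigma(x)\}$ that has ODE blowup at every point of $\Sigma$.
\end{itemize}
In cases {\rm(H)} and {\rm(S)}, the solution we construct obeys \eqref{blowup} locally uniformly.
\end{theorem}

For the implication from (b) to (a), information at a single point suffices.

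\begin{theorem}[Regularity of the blowup surface]\label{T:reg}
Assume {\rm(H)}, {\rm(S)}, or {\rm(E)}. Let $u$ be a $B^r$ solution with blowup surface $\{t=\sigma(x)\}$ that has ODE blowup at $(\sigma(x_0),x_0)$. Then, near $x_0$, the surface is space-like, of class $B^{r+1+2/p}$, and consists of points of ODE blowup. If $d=1$ and $u$ is merely a continuous solution, the same holds with the class $C_*^{1+2/p}$.
\end{theorem}

\begin{remarks}
1. No arithmetic condition on $p$ is imposed, and no uniformity is required of $\sigma$ or of $1-|\nabla\sigma|$.

2. The exponent has a simple heuristic explanation. Displacing the surface by $he^{i\xi\cdot x}$ changes $u$ by about $s^{-a-1}h$ at distance $s\le|\xi|^{-1}$ from it. Farther away, the disturbance travels as a free wave, whose amplitude is therefore $|\xi|^{1+a}h$.

3. The solution in (b) is not unique, because the linearized equation also has a mode $s^{a+2}$. In \cite{KV,KadarLi} the coefficient of this mode is fixed at $\Sigma$. This gives uniqueness, and it is explained in \cite[\S5]{KV} that it necessitates $k>3+4/p$. We instead fix the mode at distance $|\xi|^{-1}$ from $\Sigma$, frequency by frequency, and make no claim of uniqueness.

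4. In case (E), the condition $(d-2)p<4$ is exactly the condition for $H^{2+2/p}$ to embed in $C^1$. We do not treat exponents $r\le d/2$ other than $r=1$.
\end{remarks}

Our first corollary is the sharp form of the theorem of Killip and Vi\c san.

\begin{corollary}[Blowup on $C^k$ curves]\label{C:Ck}
Let $d=1$ and $p>0$, and let $k\ge1$ and $m\ge0$ be integers. If $m<k-1-2/p$, then every space-like $C^k$ curve carries a $C^m$ solution obeying \eqref{blowup}. If $m>k-1-2/p$, then some uniformly space-like $C^k$ curve carries no $C^m$ solution obeying \eqref{blowup} for all $x$.
\end{corollary}

When $m=k-1-2/p\geq 1$, Theorem~\ref{T:main} gives a $C^m_*$ solution. We do not decide whether $C^m$ can be reached in the case of equality.

\begin{corollary}[Finite-energy solutions]\label{C:energy}
Let $\{t=\sigma(x)\}$ be the blowup surface of a solution with data in $H^1\times L^2$. If $d=1$, then $\sigma$ is $H^{2+2/p}$ near every non-characteristic point. If $d\ge2$ and $p<4/(d-1)$, the same holds near every point of $\mathcal R_0$. Conversely, in these ranges every space-like $H^{2+2/p}_{\loc}$ graph agrees, near any of its points, with the blowup surface of such a solution.
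\end{corollary}

For $d=1$ the optimal form of Nouaili's theorem is thus $\sigma\in C_*^{3/2+2/p}$. In particular, the non-characteristic part of the curve is $C^2$ for all finite-energy data if and only if $p<4$.

The proofs are organized as follows. In Section~\ref{S:coord} we flatten $\Sigma$ using a mollification of $\sigma$, a device familiar from water waves \cite{Lannes}. Section~\ref{S:param} contains a Fuchsian parametrix in the spirit of \cite{KL,KV}, but of order only $\lfloor2/p\rfloor$, so that no resonance is met. The central step is Section~\ref{S:linear}, where the linearized equation is solved without loss of derivatives. There we use Bony's paraproducts (see \cite{BCD}) and a division into the zones $s|\xi|\lesssim1$ and $s|\xi|\gtrsim1$, as in the theory of degenerate hyperbolic equations \cite{Yagdjian}. Nonlinear estimates are in Section~\ref{S:nonlinear} and the construction is in Section~\ref{S:construction}. In Section~\ref{S:reg} we solve for the surface together with the solution. Absorbing the growing mode into the blowup time is standard at a single point \cite{MZ07,DS}; here it is done at every frequency.

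\section{Existence and properties of adapted coordinates}\label{S:coord}

This section fixes notation and introduces coordinates in which $\Sigma$ is $\{s=0\}$.

We work on a torus $\T^d$ whose period is fixed but arbitrary. Put $q=\infty$ in case (H) and $q=2$ otherwise, and write $|g|_q$ for the norm in $L^q(\T^d)$. Let $P_k$, $k\ge0$, be the Littlewood--Paley projections to $2^{k-1}\le|\xi|\le2^{k+1}$ (to $|\xi|\le2$ if $k=0$). The norm of $B^r$ is $\|g\|_r:=\|2^{kr}|P_kg|_q\|_{\ell^q}$. Set $R:=r+a$, so that $R>d/q$, and fix $\alpha>0$ with
$$
2\alpha<\min\{1,\ a,\ R-d/q\}.
$$
In Sections~\ref{S:coord}--\ref{S:linear} we also allow $r=0$ in case (H).

We use the following product and composition estimates \cite{BCD,RS}:
\begin{gather}
\|g_1g_2\|_{R-\mu_1-\mu_2}\lesssim\|g_1\|_{R-\mu_1}\|g_2\|_{R-\mu_2}\qquad(\mu_i\ge0,\ \mu_1+\mu_2<2R),\label{product}\\
\|H(g)-H(0)\|_\mu\le C(H,|g|_\infty)\|g\|_\mu\qquad(\mu>0,\ H\text{ smooth}).\label{moser}
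\end{gather}
We also use two standard facts from the local theory \cite{Alinhac,Hormander,SS}. First, a $B^r$ solution (or a continuous one, if $d=1$) is determined in a domain of dependence by its Cauchy data. Second, in cases (H) and (S), a positive solution is a $B^r$ solution if and only if its Cauchy data on the leaves of one, equivalently any, smooth space-like foliation are locally bounded in $B^r\times B^{r-1}$.

Fix $v_0<1$ and $M_0$; implicit constants may depend on them. Until the end of Section~\ref{S:nonlinear} we assume that $h$ is periodic and
\begin{equation}\label{standing}
\sigma(x)=e\cdot x+h(x),\qquad|\nabla\sigma|\le v_0,\qquad M:=\|h\|_{R+1}\le M_0 .
\end{equation}
The variable $s$ ranges over $(0,s_0]$, where $s_0\le1$ is a power of $2$, and we assume that
$$
\eps:=Ms_0^\alpha\quad\text{is sufficiently small.}
$$
This covers both arbitrary $h$ with small $s_0$, and small $h$ with $s_0=1$.

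Let $\varphi_s=s^{-d}\varphi(\cdot/s)$ be an even, compactly supported mollifier. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Our coordinates $(s,x)$ are defined by
$$
t=\tau(s,x)-s,\qquad\tau(s,x):=e\cdot x+\chi(s)(\varphi_s*h)(x).
$$
With $\partial=(\partial_s,\nabla)$ and $N:=\lfloor a\rfloor$, set
$$
Z_\beta:=s^{|\beta|}\partial^\beta\bigl(\tau_s,\nabla\tau-e\bigr),\qquad Z:=(Z_\beta)_{|\beta|\le N+2}.
$$
Each derivative of order $j$ of $\varphi_s*h$ is a sum of terms $\psi_s*\nabla^jh$ with $\psi\in C_c^\infty$. Hence for all $\beta$ and $K$,
\begin{equation}\label{Zk}
|P_kZ_\beta|_q\lesssim2^k(2^ks)^{|\beta|}(1+2^ks)^{-K}|P_kh|_q .
\end{equation}
By Bernstein's inequality, $|Z_\beta|_\infty\lesssim Ms^{2\alpha}$ for $\beta\ne0$. As $\varphi$ is even, $\partial\tau\to(0,\nabla\sigma)$ when $s\to0$, and integrating in $s$ gives
\begin{equation}\label{close}
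|\partial\tau(s)-(0,\nabla\sigma)|_\infty\lesssim Ms^{2\alpha}\le\eps .
\end{equation}
So $(s,x)$ are smooth coordinates below $\Sigma$, the level sets of $s$ are uniformly space-like, and $(\sigma(x)-t)/s\to1$ uniformly as $s\to0$.

The values of $Z$ lie within $O(\eps)$ of the compact convex set on which $Z_\beta=0$ for $\beta\ne0$ and $Z_0\in\{0\}\times\{v:|v+e|\le v_0\}$. A \emph{symbol} is a smooth function on a neighborhood of this set. A symbol $H$ has \emph{order $j$} if $H((y^{|\beta|}Z_\beta)_\beta)=O(y^j)$ as $y\to0$.

\begin{lemma}[Symbol estimates]\label{L:symbol}
For any symbol $H$ and any $\mu\le0$,
$$
\|H(Z)-H(0)\|_{R-\mu}\lesssim Ms^\mu .
$$
If $H$ has order $j\ge1$ and $0<\mu<\min(j,2R)$, then in the norm of $L^q(ds/s)\cap L^\infty$,
$$
s^{-\mu}\|H(Z)\|_{R-\mu}=O(M)\quad\text{and}\quad s^{-\mu}\|H(Z)-dH(0)Z\|_{R-\mu}=O(M^2).
$$
\end{lemma}

\begin{proof}
By \eqref{Zk}, $s^{-\mu}\|Z_\beta\|_{R-\mu}$ is $O(M)$ in $L^\infty$ if $\mu\le|\beta|$, and also in $L^q(ds/s)$ if $\mu<|\beta|$. With \eqref{moser}, this gives the first claim.

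By Taylor's theorem, a symbol of order $j$ is a finite sum of terms $\tilde H(Z)Z_{\beta_1}\cdots Z_{\beta_i}$ with all $\beta_l\ne0$ and $\sum|\beta_l|\ge j$. Write $\mu=\sum\mu_l$ with $0<\mu_l<|\beta_l|$ and apply \eqref{product}, placing $\tilde H(Z)$ in $B^R$ and $Z_{\beta_l}$ in $B^{R-\mu_l}$. Subtracting $dH(0)Z$ replaces $\tilde H$ by $\tilde H-\tilde H(0)$ in the terms with $i=1$. After this, every term has two factors of size $O(M)$.
\end{proof}

Let $\Box=\partial_t^2-\Delta$ and $\Lambda:=(1-\tau_s)^2/(1-|\nabla\tau|^2)$. The chain rule gives
$$
\Lambda\Box=\partial_s^2+A,\qquad A=b\cdot\nabla\partial_s-\Lambda\Delta+c\,\partial_s,
$$
where, on the right, derivatives are taken in the new coordinates. Here $b$ and $\Lambda$ are smooth functions of $Z_0$, and $sc=s\Lambda\Box s$ is a symbol of order $1$. In particular,
\begin{equation}\label{coeff}
|\nabla b|_\infty+|\nabla\Lambda|_\infty+|c|_\infty\lesssim Ms^{\alpha-1}.
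\end{equation}
Equation \eqref{nlw} becomes $(\partial_s^2+A)u=\Lambda f(u)$. A star denotes the value at $h=0$; thus $A_*=b_*\cdot\nabla\partial_s-\Lambda_*\Delta$ has constant coefficients. We write $v[s]=(v(s),v_s(s))$.

\begin{lemma}[Energy inequality]\label{L:energy}
For $s_1,s_2\in(0,s_0]$ in either order,
$$
|\partial v(s_2)|_q\lesssim|\partial v(s_1)|_q+\Bigl|\int_{s_1}^{s_2}|(\partial_s^2+A)v|_q\,ds\Bigr|.
$$
\end{lemma}

\begin{proof}
For $q=2$, integrate the energy identity for $\Box$ between the two level sets of $s$; they are uniformly space-like. For $q=\infty$ and $d=1$, integrate the Cartesian derivatives $v_t\pm v_x$ along light rays, on which $|ds/dt|\sim1$.
\end{proof}

\section{A short parametrix}\label{S:param}

We now find an approximate solution $U$ so accurate that the correction need only be bounded in $B^r$. With $\omega_k(s):=\min(s,2^{-k})$, define
\begin{gather*}
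\|g\|_{r,s}:=\bigl\|2^{kr}\omega_k(s)|P_kg|_q\bigr\|_{\ell^q},\qquad\langle F\rangle_k:=\int_0^{s_0}\omega_k(s)|F(s)|_q\,ds,\\
\|w\|_X:=\sup_{0<s\le s_0}\bigl(\|w(s)\|_r+\|w_s(s)\|_{r,s}\bigr),\qquad\|F\|_Y:=\bigl\|2^{kr}\langle P_kF\rangle_k\bigr\|_{\ell^q}.
\end{gather*}
Note that $\|F\|_Y\le\int\|F\|_{r,s}\,ds$ and $\|g\|_{r,s}\le\min(s\|g\|_r,\|g\|_{r-1})$. Put
$$
c_a:=(a+1)(a+2),\qquad L:=\partial_s^2+A-c_as^{-2},\qquad L_*:=\partial_s^2+A_*-c_as^{-2}.
$$

\begin{proposition}[Parametrix]\label{P:param}
There is a symbol $\rho$, with $\rho-\Lambda^{-1/p}$ of order $1$, such that $U:=s^{-a}\rho(Z)$ satisfies
$$
\cE:=(\partial_s^2+A)U-\Lambda f(U)=s^{-a-2}H(Z)
$$
for a symbol $H$ of order $N+1$. The linear operator
$$
Th:=s^{-a}d\rho(0)Z-a\rho(0)s^{-a-1}\chi(s)\,\varphi_s*h
$$
obeys $L_*Th=s^{-a-2}dH(0)Z$, and
\begin{equation}\label{Ebound}
\|1_{s<s_1}\cE\|_Y\lesssim M\ \text{ for all }s_1,\qquad\|\cE-L_*Th\|_Y\lesssim M^2 .
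\end{equation}
\end{proposition}

\begin{proof}
Regard $s\partial_s$ and $s\nabla$ as acting on symbols. If $\rho_j$ is homogeneous of degree $j$ under $Z_\beta\mapsto y^{|\beta|}Z_\beta$, then $s\partial_s\rho_j-j\rho_j$ and $s\nabla\rho_j$ have order $j+1$.

Start with $\rho=\rho_0:=\Lambda^{-1/p}$. Then $H$ has order $1$ and $\Lambda f'(\rho_0)=c_a$. Adding $\rho_j$ to $\rho$, with $j\geq1$, changes $H$ by
$$
\bigl[(j-a)(j-a-1)-c_a\bigr]\rho_j=(j+1)(j-2a-2)\rho_j
$$
plus a symbol of order $j+1$. The numerical factor is nonzero for $1\le j\le N$, so we can remove the homogeneous parts of $H$ of degrees $1,\dots,N$ in turn. The resulting $U$ depends only on $\tau$, locally, and not on the splitting in \eqref{standing}.

When $h=0$ we have $U=\kappa_e$ and $\cE=0$. The derivative of $U$ with respect to $h$ at $h=0$, with $(t,x)$ held fixed, is $Th$. Differentiating $\cE=\Lambda(\Box U-f(U))$ therefore gives the formula for $L_*Th$.

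Choose $0<\delta<a$ with $a+\delta<\min(N+1,2R)$. For $\mu=a\pm\delta$,
$$
2^{kr}\omega_k|P_k\cE|_q\le s^{-1}(2^ks)^{\pm\delta}\,s^{-\mu}\|H(Z)\|_{R-\mu}.
$$
Use the upper sign when $2^ks\le1$ and the lower sign otherwise. Schur's test and Lemma~\ref{L:symbol} yield the first bound in \eqref{Ebound}. The second follows in the same way.
\end{proof}

The function $u=U+w$ solves \eqref{nlw} if and only if
\begin{equation}\label{weq}
Lw=-\cE+Vw+\cN(w),
\end{equation}
where $V:=\Lambda f'(U)-c_as^{-2}$ and $\cN(w):=\Lambda[f(U+w)-f(U)-f'(U)w]$. Observe that $s^2V$ is a symbol of order $1$.

Let $\cA_k:=\{2^{k-2}\le|\xi|\le2^{k+2}\}$ for $k\geq1$, let $\cA_0:=\{|\xi|\le4\}$, and write $|v|_\sharp:=|v|_q+s|v_s|_q$. If $h$ has spectrum in $\cA_k$ and $y=2^ks$, then \eqref{Zk} shows that
\begin{equation}\label{T}
\begin{gathered}
|Th|_\sharp\lesssim(1+y)^{-4}s^{-a-1}|h|_q,\qquad|s^2L_*Th|_q\lesssim y^{N+2}s^{-a-1}|h|_q,\\
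|Th+a\rho(0)s^{-a-1}h|_\sharp\lesssim y\,s^{-a-1}|h|_q .
\end{gathered}
\end{equation}

\section{Lossless estimates for the singular wave equation}\label{S:linear}

In this section we solve $Lw=F$, first with no conditions on $w$ and then with Cauchy data at $s=1$. We begin by decoupling the frequencies. Let
$$
b^k:=b_*+P_{\le k-5}(b-b_*),\qquad\Lambda^k:=\Lambda_*+P_{\le k-5}(\Lambda-\Lambda_*),
$$
where $P_{\le j}=0$ for $j<0$, and set
$$
A_k:=b^k\cdot\nabla\partial_s-\Lambda^k\Delta,\qquad L_k:=\partial_s^2+A_k-c_as^{-2},\qquad[v]_k:=\sup_s\bigl(|v|_q+\omega_k|v_s|_q\bigr).
$$
If $v$ has spectrum in $\cA_k$, then $L_kv$ has spectrum where $1+|\xi|\sim2^k$, and
\begin{equation}\label{Ak}
\omega_k|A_kv|_q\lesssim2^k(|v|_q+\omega_k|v_s|_q),\qquad\omega_k|(A_k-A_*)v|_q\lesssim M2^k(|v|_q+\omega_k|v_s|_q).
\end{equation}

\begin{lemma}[Paraproduct estimates]\label{L:para}
{\rm(i)} If $\|\gamma\|_{R-\mu}\le s^{\mu-1}$ for $\mu=2\alpha$ and for $\mu=-2$, then $\|\gamma g\|_{r,s}\lesssim s^{\alpha-1}\|g\|_{r,s}$.

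{\rm(ii)} Let $v=\sum v_k$, where $v_k$ has spectrum in $\cA_k$, and let $\Theta:=\|2^{kr}[v_k]_k\|_{\ell^q}$. Then $\|v\|_X\lesssim\Theta$ and $\|Lv-\sum L_kv_k\|_Y\lesssim\eps\Theta$.
\end{lemma}

\begin{proof}
Suppose $g_k$ has spectrum in $\cA_k$ and $2^{kr}\omega_k|g_k|_q\le1$ for all $k$. Since $d/q-r\le a-\alpha$ and $\alpha<a$, Bernstein's inequality gives, for $j=0,1$,
$$
\sum_{k\le l+4}|\nabla^jg_k|_\infty\lesssim2^{l(j+a-\alpha)}s^{-1}(1+2^ls).
$$
A function $g$ with spectrum in $\{|\xi|\lesssim2^l\}$ obeys $\|g\|_{r,s}\lesssim s2^{lr}|g|_q$. So, with $y_l=2^ls$,
\begin{equation}\label{rem}
\Bigl\|\sum_lP_l\gamma\sum_{k\le l+4}\nabla^jg_k\Bigr\|_{r,s}\lesssim s^{\alpha-j}\sum_ly_l^{j-\alpha}(1+y_l)\,2^{lR}|P_l\gamma|_q .
\end{equation}

For (i), take $g_k=P_kg$ and $j=0$. We have $2^{lR}|P_l\gamma|_q\le s^{-1}\min(y_l^{2\alpha},y_l^{-2})$, so \eqref{rem} is $O(s^{\alpha-1})$. What remains of $\gamma g$ is $\sum_kP_{\le k-5}\gamma\,P_kg$, which is controlled by $|\gamma|_\infty\lesssim s^{2\alpha-1}$.

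The first claim in (ii) is clear. For the second,
$$
Lv-\sum L_kv_k=\sum(b-b^k)\cdot\nabla\partial_sv_k-\sum(\Lambda-\Lambda^k)\nabla\cdot\nabla v_k+cv_s .
$$
To the two sums apply \eqref{rem} with $j=1$, with $g_k=\partial_sv_k$ or $\nabla v_k$, and with $\gamma=b-b_*$ or $\Lambda-\Lambda_*$. Lemma~\ref{L:symbol} gives $2^{lR}|P_l\gamma|_q\lesssim M(1+y_l)^{-3}$. To the last term apply (i) and Lemma~\ref{L:symbol}. Each of the three has $\|\cdot\|_{r,s}$ norm $O(Ms^{\alpha-1}\Theta)$, and we integrate in $s$.
\end{proof}

\begin{lemma}[The wave zone]\label{L:wave}
Let $0<\theta\le1$ and $I=[\theta2^{-k},s_0]$. Suppose we are given a source $F$ on $I$ and data $(g_0,g_1)$ at one endpoint of $I$, all with spectrum in that of $P_k$. Put $D_k:=|g_0|_q+2^{-k}|g_1|_q+\langle F\rangle_k$. Then there is a function $v$ on $I$, with these data and with spectrum in $\cA_k$, such that
$$
[v]_k\le C_\theta D_k\quad\text{and}\quad\langle L_kv-F\rangle_k\le C_\theta\,\eps D_k,
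$$
the norms being taken over $I$.
\end{lemma}

\begin{proof}
On $I$ we have $\theta2^{-k}\le\omega_k\le2^{-k}$. Let $\Pi$ be a smooth multiplier supported in $\cA_k$ and equal to $1$ on the spectrum of $P_k$. Let $\Pi'$ be a fattened version, with $\Pi\Pi'=\Pi$. Solve
$$
(\partial_s^2+A)\tilde v=c_as^{-2}\Pi'\tilde v+F
$$
with the given data. For $k\ge1$ we have $|\Pi'\tilde v|_q\lesssim2^{-k}|\nabla\tilde v|_q$ and $\int_I2^{-k}s^{-2}\,ds\le1/\theta$. Lemma~\ref{L:energy} and Gronwall's inequality then give $|\partial\tilde v|_q\le C_\theta2^kD_k$. For $k=0$, use $|\tilde v|_q\le|g_0|_q+|\int|\tilde v_s|_q\,ds|$ instead.

Set $v=\Pi\tilde v$. The first bound follows, and
\begin{align*}
L_kv-F={}&(b^k-b)\cdot\nabla\Pi\tilde v_s+[b,\Pi]\cdot\nabla\tilde v_s\\
&-(\Lambda^k-\Lambda)\Delta\Pi\tilde v-[\Lambda,\Pi]\Delta\tilde v-\Pi(c\tilde v_s).
\end{align*}
An integration by parts in the kernel shows that $|[\gamma,\Pi]\nabla g|_q\lesssim|\nabla\gamma|_\infty|g|_q$. By \eqref{coeff}, $|b^k-b|+|\Lambda^k-\Lambda|\lesssim2^{-k}Ms^{\alpha-1}$. Hence $|L_kv-F|_q\lesssim Ms^{\alpha-1}|\partial\tilde v|_q$, which gives the second bound.
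\end{proof}

\begin{proposition}[Solvability]\label{P:solve}
For each $F\in Y$ there is $w\in X$ with $Lw=F$ and $\|w\|_X\lesssim\|F\|_Y$.
\end{proposition}

\begin{proof}
Split $P_kF=F_k'+F_k''$, where $F_k'=1_{s<\theta2^{-k}}P_kF$. The function
$$
v_k'(s):=-\frac1{2a+3}\int_0^{s_0}\frac{\min(s,s')^{a+2}}{\max(s,s')^{a+1}}F_k'(s')\,ds'
$$
solves $(\partial_s^2-c_as^{-2})v_k'=F_k'$, and
$$
|v_k'(s)|_\sharp\lesssim\int\min\bigl\{(s/s')^{a+2},(s'/s)^{a+1}\bigr\}\,s'|F_k'(s')|_q\,ds'.
$$
Thus $[v_k']_k\lesssim\langle F_k'\rangle_k$. Because $a>0$, the kernel is integrable in $s$, with integral $O(s')$. By \eqref{Ak},
$$
\langle L_kv_k'-F_k'\rangle_k=\langle A_kv_k'\rangle_k\lesssim2^k\int s'^2|F_k'|_q\,ds'\le\theta\langle F_k'\rangle_k .
$$
Let $v_k''$ be given by Lemma~\ref{L:wave}, with source $F_k''$ and zero data at $s=\theta2^{-k}$, and extend it by zero. By Lemma~\ref{L:para}, the sum $v=\sum(v_k'+v_k'')$ obeys
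$$
\|v\|_X\le C_\theta\|F\|_Y\quad\text{and}\quad\|Lv-F\|_Y\le(C\theta+C_\theta\eps)\|F\|_Y .
$$
Choose $\theta$ and then $\eps$ so that the last factor is at most $\frac12$, and iterate.
\end{proof}

When Cauchy data are prescribed, the solution contains the growing mode $s^{-a-1}$. The next result identifies that mode with a displacement of the surface, and it is here that $1+a$ derivatives are gained.

\begin{proposition}[The Cauchy problem]\label{P:cauchy}
Let $s_0=1$. For $F\in Y$ and $D\in B^r\times B^{r-1}$, there are $w\in X$ and $h'\in B^{R+1}$ such that
$$
Lw+L_*Th'=F,\qquad w[1]=D,\qquad\|w\|_X+\|h'\|_{R+1}\lesssim\|F\|_Y+\|D\| .
$$
\end{proposition}

\begin{proof}
Proposition~\ref{P:solve} removes any source, at the cost of changing the data by $O(\|F\|_Y)$. By iteration, it therefore suffices to find $(w,h')$ of size $O(\|D\|)$ with $w[1]=D$ and $\|Lw+L_*Th'\|_Y\lesssim M\|D\|$.

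Let $v_k$ be given on $[2^{-k},1]$ by Lemma~\ref{L:wave}, with $\theta=1$, no source, and data $P_kD$ at $s=1$. Note that $\|2^{kr}D_k\|_{\ell^q}\lesssim\|D\|$. Continue $v_k$ to $y:=2^ks\le1$ as a solution of $L_*v_k=0$ with matching data. We claim that there is $h_k$, with spectrum in $\cA_k$, such that
\begin{equation}\label{claim}
|h_k|_q\lesssim2^{-k(a+1)}D_k\quad\text{and}\quad|v_k-Th_k|_\sharp\lesssim D_k\ \text{ for }y\le1 .
\end{equation}

For any $v$, put $v^+=(a+1)v+sv_s$ and $v^-=(a+2)v-sv_s$. Then $|v^+|_q+|v^-|_q\sim|v|_\sharp$, and
\begin{equation}\label{diag}
s\partial_sv^+=(a+2)v^++g,\qquad s\partial_sv^-=-(a+1)v^--g,
\end{equation}
where $g=s^2(L_*v-A_*v)$. For $v=v_k$ and $y\le1$ we have $|g|_q\lesssim y|v_k|_\sharp$. Gronwall's inequality from $y=1$ gives $|v_k|_\sharp\lesssim y^{-a-1}D_k$. It follows from \eqref{diag} that $s^{a+1}v_k^-$ converges as $s\to0$, to a limit of size $O(2^{-k(a+1)}D_k)$. Define $h_k$ by equating this limit to $-a(2a+3)\rho(0)h_k$.

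Let $w_k:=v_k-Th_k$. By \eqref{T}, we have $|w_k|_\sharp\lesssim y^{-a-1}D_k$ and $s^{a+1}w_k^-\to0$. Since $N+1>a$, the term $g$ associated with $w_k$ obeys $|g|_q\lesssim y|w_k|_\sharp+D_k$. Suppose that $|w_k|_\sharp\lesssim y^{-\mu}D_k$ for some $0<\mu\le a+1$. Integrating \eqref{diag} from $y=0$ for $w_k^-$, and from $y=1$ for $w_k^+$, gives the same bound with $\max(\mu-1,0)$ in place of $\mu$. Finitely many such steps prove \eqref{claim}.

By \eqref{claim} and \eqref{T}, $[w_k]_k\lesssim D_k$. Moreover,
$$
L_kw_k+L_*Th_k=\begin{cases}(A_k-A_*)w_k,&y<1,\\ L_kv_k-(A_k-A_*)Th_k,&y>1.\end{cases}
$$
So $\langle L_kw_k+L_*Th_k\rangle_k\lesssim MD_k$, by \eqref{Ak}, \eqref{T}, and Lemma~\ref{L:wave}. Take $w=\sum w_k$ and $h'=\sum h_k$, and apply Lemma~\ref{L:para}. The data are correct because $Th'$ vanishes for $s\ge\frac12$.
\end{proof}

\section{Estimates for the nonlinearity}\label{S:nonlinear}

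Here we bound the last two terms of \eqref{weq}, together with a commutator needed for localization. Most of the work concerns case (E), where $w$ is unbounded.

\begin{proposition}[Nonlinear estimates]\label{P:nonlinear}
In each of the cases {\rm(H)}, {\rm(S)}, {\rm(E)} there are $\delta>0$ and spaces $\cX\subseteq X$ and $\cY$, independent of $h$ and preserved by multiplication by smooth functions of $x$, with the following properties.

{\rm(i)} The bounds \eqref{Ebound} and Propositions~\ref{P:solve} and~\ref{P:cauchy} hold with $\cX,\cY$ in place of $X,Y$.

{\rm(ii)} Let $\|w\|_{\cX}\le K$, let $s_1\le s_0$ be a power of $2$ with $Ks_1^a$ small, and let $\zeta\in C^\infty(\T^d)$. Then
\begin{gather*}
\|1_{s<s_1}Vw\|_{\cY}\lesssim s_1^\delta MK,\qquad\|1_{s<s_1}[L,\zeta]w\|_{\cY}\lesssim_\zeta s_1^\delta K,\\
\|1_{s<s_1}\cN(w)\|_{\cY}\lesssim s_1^\delta K^{1+\delta}(1+K)^{1/\delta}.
\end{gather*}
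\end{proposition}

\begin{proof}
Smooth multipliers preserve $X$ and $Y$, since $|P_k(\zeta P_lg)|_q$ decays rapidly in $|k-l|$. Apply Lemma~\ref{L:para}(i) to $Vw=(sV)(w/s)$ and to
$$
[L,\zeta]w=(b\cdot\nabla\zeta)w_s-2\Lambda\nabla\zeta\cdot\nabla w-(\Lambda\Delta\zeta)w,
$$
checking its hypothesis with Lemma~\ref{L:symbol}. This gives
\begin{equation}\label{Vw}
\|Vw\|_{r,s}\lesssim Ms^{\alpha-1}\|w\|_X,\qquad\|[L,\zeta]w\|_{r,s}\lesssim_\zeta s^{\alpha-1}\|w\|_X .
\end{equation}
Next, write $\cN(w)=s^{-a-2}\Gamma(Z,z)$, where $z=s^aw$ and
$$
\Gamma(Z,z)=\Lambda[f(\rho+z)-f(\rho)-f'(\rho)z].
$$
As $\rho\gtrsim1$, the function $\Gamma/z^2$ is smooth for small $z$. For $|z|\gtrsim1$ we have $|\Gamma_z|\lesssim|z|^p$ and $|\Gamma|+|\Gamma_Z|\lesssim|z|^{p+1}$.

\textbf{Cases (H) and (S).} Take $\cX=X$ and $\cY=Y$. Since $B^r\subset L^\infty$ is an algebra, \eqref{moser} gives $\|\cN(w)\|_{r,s}\le s\|\cN(w)\|_r\lesssim s^{a-1}K^2$, which suffices.

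\textbf{Case (E), low powers.} Let $m=2d/(d-2)$ if $d\ge3$, and let $m$ be large if $d=2$. Then $H^1\subset L^m$ and $a>d/m$. Suppose $\Gamma_1$ obeys
\begin{equation}\label{G1}
|\partial_z\Gamma_1|\lesssim|z|^\vartheta,\qquad|\Gamma_1|+|\partial_Z\Gamma_1|\lesssim|z|^{1+\vartheta},
\end{equation}
where $0<\vartheta<m/d$. For $\cN_1:=s^{-a-2}\Gamma_1(Z,z)$,
$$
s^2(|\cN_1|+|\nabla\cN_1|)\lesssim|s^aw|^\vartheta\bigl(|w|+|\nabla w|+|w||\nabla Z|\bigr).
$$
By \eqref{product}, the last factor is $O(K)$ in $L^2$. The inequalities of H\"older and Bernstein give $2^k|P_k\cN_1|_2\lesssim2^{kd\vartheta/m}s^{a\vartheta-2}K^{1+\vartheta}$, and hence
\begin{equation}\label{N1}
\|\cN_1\|_{1,s}\lesssim s^{\vartheta(a-d/m)-1}K^{1+\vartheta}.
\end{equation}
A cutoff in $z$ splits $\Gamma=\Gamma_1+\Gamma_2$, with $\Gamma_1$ supported where $z$ is small and $\Gamma_2$ where $|z|\gtrsim1$. If $d=2$, the two pieces obey \eqref{G1} with $\vartheta=1$ and $\vartheta=p$, respectively. So we may again take $\cX=X$ and $\cY=Y$.

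\textbf{Case (E), $d\ge3$.} Put $p_*=\frac4{d-2}$, $\nu=\frac{2(d+1)}{d-1}$, $n=\frac{2(d+1)}{d-2}$, and
$$
\cS=L^\nu_sB^{1/2}_{\nu,2}\cap L^n_{s,x},\qquad\cS'=L^1_sL^2_x+L^{\nu'}_sB^{1/2}_{\nu',2}.
$$
We use the Strichartz estimate for smooth coefficients \cite{Kapitanski,MSS}. If $\mathcal P$ is a uniformly hyperbolic wave operator on $I\times\R^d$, with $I$ a bounded interval and coefficients bounded with all derivatives, then for $s'\in I$,
\begin{equation}\label{strich}
\|v\|_{\cS}+\sup_{s\in I}\|v[s]\|_{H^1\times L^2}\lesssim\|v[s']\|_{H^1\times L^2}+\|\mathcal Pv\|_{\cS'} .
\end{equation}
For each $\lambda=2^{-j}\le s_0$, choose a smooth partition of unity $\{\zeta_Q\}$ on $\T^d$ at scale $\lambda$, with centers $x_Q$. For $\frac12\le s\le1$ set
$$
w^Q=\lambda^{d/m}(\zeta_Qw)(\lambda s,x_Q+\lambda x),\qquad F^Q=\lambda^{2+d/m}(\zeta_QF)(\lambda s,x_Q+\lambda x).
$$
Since all $Z_\beta$ are bounded, \eqref{strich} applies uniformly to the rescaled operators $L$. Define
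\begin{gather*}
\|w\|_S=\sup_\lambda\Bigl(\sum_Q\|w^Q\|_{\cS}^m\Bigr)^{1/m},\qquad\|F\|_W=\sup_\lambda\Bigl(\sum_Q\|F^Q\|_{\cS'}^m\Bigr)^{1/m},\\
\|F\|_{W_2}=\sum_\lambda\Bigl(\sum_Q\|F^Q\|_{\cS'}^2\Bigr)^{1/2},
\end{gather*}
and take $\cX=X\cap S$ and $\cY=(Y\cap W)+W_2$. Note that $W_2\subset W$. By H\"older's inequality on each cube,
\begin{equation}\label{W}
\|F\|_W\lesssim\sup_s\,s^{2+d/m-d/l}|F(s)|_l\qquad(2\le l\le m).
\end{equation}

If $w\in X$, then $w_s=g_1+g_2$ with
\begin{equation}\label{ws}
|w|_m+|\nabla w|_2+s|g_1|_m+|g_2|_2\lesssim\|w\|_X .
\end{equation}
So at each time, the rescaled $H^1\times L^2$ norms of $w$ on the cubes are $\ell^m$ summable. These norms also control the commutators $[L,\zeta_Q]w$. Applying \eqref{strich} to each $w^Q$ therefore gives
\begin{equation}\label{S}
\|w\|_S\lesssim\|w\|_X+\|Lw\|_W .
\end{equation}

Next let $F\in W_2$. For each $\lambda$ and $Q$, solve $Lv_Q=1_{\lambda/2<s\le\lambda}\,\zeta_QF$ with zero data at $s=\lambda/2$, up to $s=\min(2\lambda,s_0)$. By finite speed of propagation, these solutions have bounded overlap for fixed $\lambda$. So by \eqref{strich}, $v_\lambda:=\chi(s/4\lambda)\sum_Qv_Q$ obeys
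$$
\sup_s\bigl(|\partial v_\lambda|_2+\lambda^{-1}|v_\lambda|_2\bigr)+\|Lv_\lambda-1_{\lambda/2<s\le\lambda}F\|_{L^1L^2}\lesssim\Bigl(\sum_Q\|F^Q\|_{\cS'}^2\Bigr)^{1/2}.
$$
Sum over $\lambda$ and remove the error, which lies in $L^1L^2\subset Y$, by Proposition~\ref{P:solve}. This gives $w$ with $Lw=F$ and $\|w\|_X\lesssim\|F\|_{W_2}$. With \eqref{S}, we obtain Proposition~\ref{P:solve} for $\cX,\cY$.

By Lemma~\ref{L:symbol} with $\mu=a$, the functions $s^2\cE$, $s^2(\cE-L_*Th)$, and $s^2L_*Th'$ have $H^1$ norms $O(M)$, $O(M^2)$, and $O(\|h'\|_{R+1})$. By \eqref{W}, the same bounds hold for $\cE$, $\cE-L_*Th$, and $L_*Th'$ in $W$. This gives \eqref{Ebound} for $\cY$. It also gives Proposition~\ref{P:cauchy}: first remove $F$, and then apply \eqref{S}.

We turn to (ii). The $Y$ bounds for $Vw$ and $[L,\zeta]w$ follow from \eqref{Vw}. The $W$ bounds follow from \eqref{W}, \eqref{ws}, and $|s^2V|\lesssim Ms^\alpha$. The piece $\Gamma_1$ obeys \eqref{G1} for every small $\vartheta$, so $\cN_1$ is handled by \eqref{N1} and by \eqref{W} with $l=m/(1+\vartheta)$.

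Finally, $\Gamma_2$ obeys \eqref{G1} with $\vartheta=p_*>p$. After rescaling a cube, $z=\lambda^{a-d/m}s^a\tilde w$, where $\tilde w$ is a sum of boundedly many translates of neighboring $w^{Q'}$. Express the Besov norms by first differences and use H\"older's inequality with $1/\nu'=1/\nu+p_*/n$. For $\cN_2:=s^{-a-2}\Gamma_2(Z,z)$, this gives
$$
\|\cN_2^Q\|_{\cS'}\lesssim\lambda^{p_*(a-d/m)}\|\tilde w\|_{\cS}^{1+p_*}.
$$
As $2(1+p_*)\ge m$, we conclude that $\|1_{s<s_1}\cN_2\|_{W_2}\lesssim s_1^{p_*(a-d/m)}K^{1+p_*}$.
\end{proof}

\section{Construction of the solution}\label{S:construction}

In this section we prove that (a) implies (b) in Theorem~\ref{T:main}. We first check that solutions of \eqref{weq} have the required behavior.

\begin{lemma}\label{L:profile}
If $w\in\cX$ solves \eqref{weq}, then for small $s$ the function $u=U+w$ is a $B^r$ solution with ODE blowup at every point of $\Sigma$. In cases {\rm(H)} and {\rm(S)}, it obeys \eqref{blowup} uniformly.
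\end{lemma}

\begin{proof}
The function $U$ is smooth for $s>0$. In cases (H) and (S), $w$ is bounded, so $u>0$ for small $s$, and the local theory shows that $u$ is a $B^r$ solution. In case (E) this is immediate from the definition of $\cX$.

By \eqref{close}, $s^aU\to(1-|\nabla\sigma|^2)^{1/p}$ and $s\partial(s^aU)\to0$ uniformly as $s\to0$. Hence the rescalings $U_\lambda$ about $(\sigma(x_0),x_0)$ converge to $\kappa_{\nabla\sigma(x_0)}$ in $C^1_{\loc}$. In cases (H) and (S), $w_\lambda=O(\lambda^a)$ uniformly. In case (E), \eqref{ws} shows that $w_\lambda=O(\lambda^{a-d/m})$ in $H^1_{\loc}$.
\end{proof}

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan,Glicksberg}. It states that if $\cK$ is a nonempty compact convex subset of a Hausdorff locally convex space, and $\Phi$ is a set-valued map on $\cK$ with closed graph whose values are nonempty convex subsets of $\cK$, then $w\in\Phi(w)$ for some $w$.

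Give the closed balls of $\cX$ the topology of $C_{\loc}((0,s_0];L^q)$. They are compact, by the Arzel\`a--Ascoli theorem and lower semicontinuity of the norms. On them, $w\mapsto\cN(w)$ is continuous into $L^1_{\loc}$ wherever we use it; in case (E), this is because $p+1<m$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem~\ref{T:main}]
Near any point of $O$, the function $\sigma$ agrees with one of the form \eqref{standing}: cut off the difference between $\sigma$ and its tangent plane on a small ball, and periodize. So we can cover $O$ by a locally finite family of small balls $B_i\Subset O$, such that $\sigma$ agrees near $\overline B_i$ with a function $\sigma_i$ obeying \eqref{standing}.

Choose $s_{0,i}\le\frac14$ so small that the preceding sections apply to $\sigma_i$. We also require that, on $(0,s_{0,i}]\times B_i$, the objects $L,U,\cE,V,\cN$ built from $\sigma_i$ coincide with those built from $\tau=\varphi_s*\sigma$. Let $L^{(i)},\cX_i,\cY_i$ be the operator and spaces belonging to $\sigma_i$.

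Take a partition of unity $\zeta_i\in C_c^\infty(B_i)$ and cutoffs $\tilde\zeta_i\in C_c^\infty(B_i)$ with $\tilde\zeta_i\zeta_i=\zeta_i$. Let $\cK=\prod_i\{\|w_i\|_{\cX_i}\le K_i\}$, with the product topology. Given $(w_i)\in\cK$, put $w=\sum\tilde\zeta_jw_j$. Let $\Phi((w_i))$ consist of those $(w_i')\in\cK$ such that, for every $i$,
\begin{equation}\label{glue}
L^{(i)}w_i'=1_{s<s_i}\,\zeta_i\Bigl(-\cE+Vw+\cN(w)-\sum_j[L,\tilde\zeta_j]w_j\Bigr).
\end{equation}
Here the right side is periodized, and $s_i$ is a power of $2$ with $s_i\le s_{0,j}$ whenever $B_j$ meets $B_i$.

By Proposition~\ref{P:nonlinear}, the right side of \eqref{glue} has $\cY_i$ norm at most $C_i+s_i^\delta C_i'$ for small $s_i$. The constant $C_i$ does not depend on any $K_j$, and $C_i'$ depends on only finitely many of them. We first choose every $K_i$ large in terms of $C_i$, and then every $s_i$ small. By Proposition~\ref{P:nonlinear}(i), the values of $\Phi$ are then nonempty. They are convex because \eqref{glue} is linear in $w_i'$. The graph is closed because \eqref{glue} passes to the limit in distributions.

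At a fixed point, $Lw=\sum\tilde\zeta_iLw_i+\sum[L,\tilde\zeta_j]w_j$. So \eqref{weq} holds wherever $s<\min\{s_i:x\in\overline B_i\}$, and the proof of Lemma~\ref{L:profile} applies on each ball. Finally, set $\sigma_0=\sigma-\sum\epsilon_i\zeta_i$. If the numbers $\epsilon_i>0$ are small enough, then $\sigma_0$ is space-like and $u$ is defined for $\sigma_0\le t<\sigma$.
\end{proof}

\section{Regularity of the blowup surface}\label{S:reg}

We now prove Theorem~\ref{T:reg} and deduce the remaining results. The main step is a stability theorem for $\kappa_e$ in which the surface is one of the unknowns. Cauchy data are posed on the plane $t=e\cdot x-1$, which is $\{s=1\}$ for every $h$.

\begin{proposition}[Stability with a gain of $1+2/p$ derivatives]\label{P:stab}
Assume {\rm(H)}, {\rm(S)}, or {\rm(E)}, and fix $|e|<1$. Let $D\in(B^r\times B^{r-1})(\T^d)$ be small. Then there are $h$ with $\|h\|_{r+1+a}\lesssim\|D\|$ and a $B^r$ solution on $\{e\cdot x-1\le t<e\cdot x+h(x)\}$, with data $\kappa_e[1]+D$, that has ODE blowup at every point of the upper boundary.

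If $d=1$, the same holds for continuous solutions, with $h$ small in $C_*^{1+a}$, provided $D$ is the data of a periodic free wave $g=g_+(x+t)+g_-(x-t)$ with $g_\pm$ continuous and uniformly small.
\end{proposition}

\begin{proof}
Take $s_0=1$ and $\cK=\{(h,w):\|h\|_{R+1}+\|w\|_{\cX}\le C_1\|D\|\}$, with the topology of uniform convergence for $h$. Let $\Phi(h,w)$ consist of those $(h',w')\in\cK$ for which
\begin{equation}\label{map}
Lw'+L_*Th'=(L_*Th-\cE)+Vw+\cN(w),\qquad w'[1]=D,
\end{equation}
where $L,\cE,V,\cN$ are built from $h$. By Proposition~\ref{P:nonlinear}, the right side is $O(\|D\|^{1+\delta})$ in $\cY$. So for $C_1$ large and $D$ small, Proposition~\ref{P:cauchy} shows that the values of $\Phi$ are nonempty. They are clearly convex.

If $h_j\to h$ uniformly, then all coefficients converge in $C^\infty_{\loc}$ on $\{s>0\}$, so the equation in \eqref{map} passes to the limit. So do the data, because near $s=1$ the equation bounds $w'_{ss}$ in a fixed negative Sobolev space. Thus $\Phi$ has closed graph. A fixed point solves \eqref{weq}, and $U=\kappa_e$ near $s=1$. Lemma~\ref{L:profile} completes the proof of the first claim; in cases (H) and (S), its argument applies for all $s\le1$, since $w$ is uniformly small.

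For the second claim, let $\delta_0=|g_+|_\infty+|g_-|_\infty$. Take $r=0$, $q=\infty$, $\cX=X$, and $\cY=Y$, and note that $\|D\|\lesssim\delta_0$. Use $C_1\delta_0$ as the radius of $\cK$, and impose two further convex conditions. The first is $|w(s)|_\infty\le C_2\delta_0\log(2/s)$. The second is a modulus of continuity for $w$ on each $[s,1]\times\T$, specified below, which makes $\cK$ compact.

Now $|\cN(w)|_\infty\lesssim s^{a-2}|w|_\infty^2$. With \eqref{Ebound} and \eqref{Vw}, this shows that the right side of \eqref{map} is $O(\delta_0^2)$ in $Y$. So Proposition~\ref{P:cauchy} provides $(h',w')$ as before, and it remains to check the two new conditions.

For $\delta_0$ small we have $|Lw'|_\infty\lesssim\delta_0s^{-a-2}$, with a constant independent of $C_2$. The function $w''=w'-g$ has zero data and solves
$$
(\partial_s^2+A)w''=c_as^{-2}(w''+g)+Lw'.
$$
By Lemma~\ref{L:energy} and Gronwall's inequality, $|\partial w''(s)|_\infty\lesssim\delta_0s^{-C}$ for some $C$. Together with the uniform continuity of $g_\pm$, this gives a modulus of continuity for $w'$ that is independent of $(h,w)$. This is the modulus we impose. Moreover, for every $l$,
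$$
|w'(s)|_\infty\le|P_{\le l}w'|_\infty+|P_{>l}g|_\infty+|P_{>l}w''|_\infty\lesssim\delta_0\bigl(l+1+2^{-l}s^{-C}\bigr).
$$
Choosing $2^l\sim s^{-C}$ verifies the first condition for $C_2$ large. At a fixed point $s^aw\to0$ uniformly, so $U+w$ has ODE blowup everywhere on the upper boundary.
\end{proof}

The next lemma shows that ODE blowup at one point leads to data of the kind just considered. We now write $s=e\cdot x-t$. The cone $\{|x|<-c_0t\}$ is then $\{x\in s\Omega\}$, where $\Omega=\{|x|<c_0(1-e\cdot x)\}$ is an ellipsoid. We take the torus large enough to contain $2\Omega$.

\begin{lemma}[Improved convergence]\label{L:upgrade}
Let $u$ be as in Theorem~\ref{T:reg}, with ODE blowup at the origin. After a slight decrease of $c_0$, there is a sequence $\lambda\to0$ along which the data of $u_\lambda-\kappa_e$ on $\{s=1,\ x\in\Omega\}$ are restrictions of arbitrarily small data $D$ as in Proposition~\ref{P:stab}.
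\end{lemma}

\begin{proof}
In case (E), Fubini's theorem provides a slice $s\in[\frac12,1]$ on which $u_\lambda-\kappa_e$ is small in $H^1\times L^2$. Replace $\lambda$ by $s\lambda$ and extend the data.

For continuous solutions, both $u_\lambda-\kappa_e$ and $\Box(u_\lambda-\kappa_e)$ tend to zero uniformly near the slice $s=1$. Subtracting a Duhamel integral leaves a small continuous free wave with the same data. Its components $g_\pm$ have small oscillation, so they can be normalized to be small and then extended periodically.

Consider cases (H) and (S). After a rescaling, we may assume that $u$ is defined and positive in the cone for $0<s\le1$. Let $v_j=u_{2^{-j}}-\kappa_e$, and put
$$
\epsilon_j=\sup_{1/2\le s\le1}\|v_j[s]\|_{(B^r\times B^{r-1})(s\Omega)},\qquad\delta_j=\sup_{1/2\le s\le1}\|v_j(s)\|_{L^\infty(s\Omega)}.
$$
Each $\epsilon_j$ is finite, and $\delta_j\to0$. By \eqref{moser} and Ehrling's inequality, for every $\theta>0$ and $\frac12\le s\le1$,
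$$
\|\Box v_j(s)\|_{B^{r-1}(s\Omega)}\le\theta\epsilon_j+C_\theta\delta_j .
$$
Extend these sources, and the data at $s=1$, to $\R^d$. The cone contains the past of each of its points. So inside it, $u-\kappa_e$ is the sum of a free wave and the waves generated by the sources on the slabs $2^{-i-1}\le s\le2^{-i}$. Viewed at its own scale, the $i$th wave is $O(\theta\epsilon_i+C_\theta\delta_i)$ in $B^r\times B^{r-1}$ for $0\le s\le1$.

Because $r>d/q$, the dilations $(g_0,g_1)\mapsto(g_0(\lambda\,\cdot),\lambda g_1(\lambda\,\cdot))$ with $\lambda\le1$ are uniformly bounded from $(B^r\times B^{r-1})(\R^d)$ to $(B^r\times B^{r-1})(\Omega)$. For the second component, write $g_1$ as a sum of $B^r$ functions and their first derivatives. Consequently,
$$
\epsilon_j\lesssim2^{-ja}\epsilon_0+\sum_{i\le j}2^{-a(j-i)}(\theta\epsilon_i+C_\theta\delta_i).
$$
For small $\theta$, this shows first that $\epsilon_j$ is bounded and then that $\epsilon_j\to0$.
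\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
Translate the given point to the origin. As $c_0>1$, we can fix $t_1>0$ so that the open backward light cone $\mathcal D$ with vertex $(t_1,0)$ meets $\{s=1\}$ inside $\Omega$. Choose $\lambda$ small by Lemma~\ref{L:upgrade}. Let $\tilde u$ be the solution given by Proposition~\ref{P:stab}, let $\tilde\sigma=e\cdot x+h$ be its surface, and let $\sigma_\lambda$ be the surface of $u_\lambda$.

For $x$ near $0$, both surfaces lie in $\mathcal D$. By uniqueness, $\tilde u=u_\lambda$ on $\mathcal D\cap\{s\le1\}\cap\{t<\min(\sigma_\lambda,\tilde\sigma)\}$. If $\tilde\sigma(x)<\sigma_\lambda(x)$ for some $x$ near $0$, then $u_\lambda$ continues $\tilde u$ across a point of ODE blowup, which is impossible. If $\sigma_\lambda(x)<\tilde\sigma(x)$, then the restriction of $\tilde u$ to $\mathcal D$ continues $u_\lambda$ up to a higher $1$-Lipschitz graph, which is also impossible. So the surfaces agree near $0$, and the theorem follows from Proposition~\ref{P:stab}.
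\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in Theorem~\ref{T:main}]
The solution cannot be continued across any point of $\Sigma$. So Theorem~\ref{T:reg} applies at each point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Ck}]
If $m<k-1-a$, apply Theorem~\ref{T:main} in case (H) with $r=k-1-a$. This suffices because $C^k\subset C_*^k$ and $C_*^r\subset C^m$.

If $m>k-1-a$, choose $\sigma\in C^k$ with $\sup|\sigma'|<1$ whose $k$th derivative is not H\"older continuous on any interval. Suppose a $C^m$ solution obeys \eqref{blowup} for all $x$. On a fixed compact interval, the functions
$$
\phi_\theta(x)=\theta^au(\sigma(x)-\theta,x)-(1-\sigma'(x)^2)^{1/p}
$$
are continuous and tend to zero pointwise as $\theta\to0$. For each $j$, the closed sets $\{x:\sup_{\theta\le1/i}|\phi_\theta(x)|\le1/j\}$, with $i$ large, cover the interval. By Baire's theorem, the union of their interiors is open and dense, and some $x_0$ lies in this union for every $j$. Then $u$ has ODE blowup at $(\sigma(x_0),x_0)$. Theorem~\ref{T:reg} gives $\sigma\in C_*^{m+1+a}$ near $x_0$, which contradicts $m+1+a>k$.
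\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:energy}]
Merle and Zaag proved that, at the points in question, the Cauchy data of $u_\lambda$ at $t=-1$ converge to those of some $\pm\kappa_e$ in $(H^1\times L^2)(\{|x|<c_0\})$, for some $c_0>1$. For $d=1$, see \cite[Corollary~4]{MZ07} and \cite[Lemma~2.2]{MZ08}; for $d\ge2$, see \cite[\S3.1]{MZ15}. Hence $\pm u$ has ODE blowup there. Theorem~\ref{T:reg} applies with $r=1$, in case (S) if $d=1$ and in case (E) if $d\ge2$.

For the converse, take the solution from Theorem~\ref{T:main}, and let $x_0$ be given. For almost every small $\lambda$, its data at $t=\sigma(x_0)-\lambda$ on $\{|x-x_0|<c_0\lambda\}$ lie in $H^1\times L^2$. Extend these data to $\R^d$. By the uniqueness argument in the proof of Theorem~\ref{T:reg}, the resulting solution has blowup surface $\{t=\sigma(x)\}$ near $x_0$.
\end{proof}

\end{document}
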